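\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Wig}{{\mathcal W}}
\newcommand{\Sg}{{\mathfrak S}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\de}{\,{\rm d}}
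\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\magn}{{\rm mag}}
\newcommand{\cI}{{\rm I}}
\newcommand{\cII}{{\rm II}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{The exact range of continuity of the magnetic Weyl calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents for which the cross-Wigner distribution is continuous on the modulation spaces of every localized Weyl calculus, and of every magnetic Weyl calculus on a nilpotent Lie group. These ranges lie strictly between the one obtained by I.~and D.~Belti\c t\u a and the classical range of Cordero and Nicola. We also find the exact ranges for Schatten class estimates and for boundedness of operators between unmixed modulation spaces.
\end{abstract}

\maketitle

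\section{Introduction}

Three subjects meet in this paper:
\begin{itemize}
\item[-] The magnetic Weyl calculus of \cite{MP04}, which I.~and D.~Belti\c t\u a \cite{BB09} extended to nilpotent Lie groups by viewing it as a localized Weyl calculus for a representation of an infinite-dimensional Lie group.
\item[-] The modulation spaces of vectors and of symbols attached to such a calculus; see \cite{MP10} and \cite{BB11}.
\item[-] The sharp estimates on modulation spaces which are now available for the classical Weyl calculus; see \cite{CTW13} and \cite{CN18}.
\end{itemize}

The main continuity theorem of Belti\c t\u a and Belti\c t\u a \cite[Th.~3.16]{BB11} says that the cross-Wigner distribution is a continuous map
\begin{equation}\label{W}
\Wig\colon M^{r_1,s_1}_{\phi_1}\times M^{r_2,s_2}_{\phi_2}\to M^{r,s}_{\Wig(\phi_1,\phi_2)}
\end{equation}
under the conditions that Toft \cite{To04} had found in the classical case:
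\begin{equation}\label{toft}
r\le r_j,s_j\le s,\qquad
\frac1{r_1}+\frac1{r_2}=\frac1{s_1}+\frac1{s_2}=\frac1r+\frac1s .
\end{equation}
Cordero and Nicola \cite[Th.~1.1]{CN18} later proved that, for the classical Weyl calculus, \eqref{W} is continuous if and only if
\begin{equation}\label{CN}
r_j,s_j\le s,\qquad
\min\Bigl(\frac1{r_1}+\frac1{r_2},\frac1{s_1}+\frac1{s_2}\Bigr)\ge\frac1r+\frac1s .
\end{equation}
The corresponding result for operators is \cite[Th.~1.1]{CTW13}. One passes from \eqref{toft} to \eqref{CN} by using that the classical modulation spaces increase with their exponents. To our knowledge, \eqref{toft} has remained the largest known range for the magnetic calculus. The sequel \cite{BB12} treats products of symbols, while the spaces in \cite{Ma19} and \cite{FW26} are built from other transforms.

It turns out that the spaces of \cite{BB11} need not increase with their exponents. However, certain inclusions survive, and we prove that \emph{an estimate \eqref{W} is valid for all calculi exactly when it follows from \eqref{toft} and these inclusions} (Theorem~\ref{main}). We do this under the hypotheses of \cite[Th.~3.16]{BB11}, for the magnetic calculi with an arbitrary decomposition of the phase space, and for the magnetic calculi with either of the two canonical decompositions. The four answers are tabulated in Definition~\ref{classes} and include all endpoints. Each is strictly larger than \eqref{toft}. The three magnetic ranges have interior points, whereas \eqref{toft} has codimension two.

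The sections are as follows:
\begin{itemize}
\item[\S 1.] Introduction.
\item[\S 2.] Inclusions between modulation spaces.
\item[\S 3.] Examples of ambiguity functions.
\item[\S 4.] Continuity of the localized and magnetic Weyl calculi.
\end{itemize}

The main tool in Section~2 is an $L^2$ estimate for the restrictions of magnetic ambiguity functions to affine subspaces. Section~3 prepares the proof of necessity. There we construct a single magnetic potential on $\RR^3$, vanishing at infinity, whose ambiguity functions approximate short-time Fourier transforms with a large family of extra phases. Section~4 contains the main theorem and the results on operators.

\subsection*{Notation}
All Lebesgue exponents lie in $[1,\infty]$, and $t'$ is the conjugate of $t$. We write $\jb{x}=(1+|x|^2)^{1/2}$ and
$$\rho=1/r,\qquad \sigma=1/s,\qquad w=\rho+\sigma .$$
Let $\Xi=\Xi_1\dotplus\Xi_2$ be a finite-dimensional real vector space. For $p=(\alpha,\beta)\in[0,1]^2$, let $\|F\|_p$ be the norm in $L^{1/\alpha}(\Xi_1)$ followed by the norm in $L^{1/\beta}(\Xi_2)$, and put $p'=(1-\alpha,1-\beta)$. By H\"older's inequality, $\log\|F\|_p$ is convex in $p$. For duality, Young's inequality and interpolation with mixed norms we refer to \cite{BP61}. Finally,
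$$[F_1,F_2]_{r,s}=\bigl\|\,\|F_1(X+Y)F_2(X)\|_{L^r(\Xi,\,{\rm d}X)}\bigr\|_{L^s(\Xi,\,{\rm d}Y)} .$$
Statements of \cite{BB11} are numbered as in its arXiv version.

\section{Inclusions between modulation spaces}

\subsection*{Four classes of calculi}

\begin{setting}\label{loc}
We recall the hypotheses of \cite[Th.~3.16]{BB11}. Let $\pi$ be a twice nuclearly smooth unitary representation on $\Hc$ of a locally convex Lie group $M$ with a smooth exponential map. In particular, the smooth vectors form a Fr\'echet space $\Hc_\infty$, dense in $\Hc$, on which $M$ acts continuously. Its antidual is $\Hc_{-\infty}$. Given a linear map $\theta\colon\Xi\to\mathfrak m$, put
$$U(X)=\pi(\exp_M\theta(X)),\quad \Ac_\phi f(X)=(f\mid U(X)\phi),\quad
\Op(\widehat b)=\int_\Xi b(X)U(X)\de X .$$
One assumes the following.
\begin{enumerate}
\item \emph{Orthogonality and density:} $(\Ac_{\phi_1}f_1\mid\Ac_{\phi_2}f_2)=(f_1\mid f_2)(\phi_2\mid\phi_1)$ for vectors in $\Hc$, and these functions span a dense subspace of $L^2(\Xi)$.
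\item \emph{Regularity:} $\Ac_\phi\colon\Hc_\infty\to\Sc(\Xi)$ is continuous for $\phi\in\Hc_\infty$, and so is $\Op\colon\Sc(\Xi^*)\to\Lc(\Hc_{-\infty},\Hc_\infty)$.
\end{enumerate}
Then $\Op$ extends to an isomorphism $\Sc'(\Xi^*)\to\Lc(\Hc_\infty,\Hc_{-\infty})$, and $\Wig(f_1,f_2)$ is the symbol of $(\cdot\mid f_2)f_1$; see \cite[Rem.~3.11]{BB11}.

A window is a nonzero smooth vector, which we normalize when proving upper bounds. Given a decomposition $\Xi=\Xi_1\dotplus\Xi_2$ and $p=(1/r_1,1/s_1)$, the space $M^p_\phi=M^{r_1,s_1}_\phi$ consists of the $f\in\Hc_{-\infty}$ with finite norm $\|\Ac_\phi f\|_p$. For $\Phi=\Wig(\phi_1,\phi_2)$, the norm of a symbol $a$ in $M^{r,s}_\Phi$ is the $L^r({\rm d}X)$ norm followed by the $L^s({\rm d}Y)$ norm of
$$k_a(X,Y)=(\Op(a)U(X)\phi_2\mid U(X+Y)\phi_1);$$
see \cite[Rem.~3.14]{BB11} and \cite[Th.~2.8]{BB12}. In particular \cite[Prop.~3.15]{BB11},
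\begin{equation}\label{wignorm}
\|\Wig(f_1,f_2)\|_{M^{r,s}_\Phi}=[\Ac_{\phi_1}f_1,\Ac_{\phi_2}f_2]_{r,s}.
\end{equation}
\end{setting}

\begin{setting}\label{mag}
Let $G=(\gg,*)$ be a simply connected nilpotent Lie group in exponential coordinates. Let $\Fc$ be an admissible space of functions of polynomial growth on $G$ containing $\gg^*$, as in \cite[Th.~4.4]{BB11}. The representation $\pi(h,X)f=\ee^{\ie h}f((-X)*\cdot)$ of $\Fc\rtimes G$ on $L^2(G)$ is twice nuclearly smooth, with $\Hc_\infty=\Sc(G)$ \cite[Th.~4.4, Cor.~4.5]{BB11}. Let $A$ be a $1$-form whose pairing $A_X$ with each right invariant vector field $X$ lies in $\Fc$. The \emph{magnetic Weyl calculus} is given by $\Xi=\gg\times\gg^*$ and $\theta(X,\xi)=(\xi+A_X,X)$. It satisfies Setting~\ref{loc} by \cite[Cor.~4.7]{BB11}. Since $\exp_M(h,X)=(\int_0^1h((-\tau X)*\cdot)\de\tau,X)$, we have
\begin{equation}\label{amb}
\Ac_\phi f(X,\xi)=\int_\gg f(X*u)\overline{\phi(u)}\,
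\ee^{-\ie\Gamma(X,u)-\ie\jb{\xi,\Psi_X(u)}}\de u .
\end{equation}
Here $\Psi_X(u)=\int_0^1(\tau X)*u\de\tau$, and $\Gamma(X,u)$ is the integral of $A$ along the path $(\tau X)*u$, $0\le\tau\le1$.

In the examples on $\RR^n$ we take for $\Fc$ the Fr\'echet space of real smooth functions whose derivatives of all orders $\ge0$ are $O(\jb{y}^2)$. On the Heisenberg group we take the affine functions.
\end{setting}

\begin{definition}\label{classes}
By \emph{data} we mean a calculus, a decomposition of $\Xi$, and windows. The table defines four classes $c$ of data and sets $S_c$ of points $p=(\alpha,\beta)\in[0,1]^2$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|l}
$c$ & data & $S_c$ & vertices\\ \hline
$\loc$ & Setting~\ref{loc}, any decomposition & $\beta=\alpha\ge\frac12$ & $p,(0,0)$\\
$\magn$ & Setting~\ref{mag}, any decomposition & $\beta\ge\alpha\ge\frac12$ & $p,(0,0),(\frac12,0)$\\
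$\cI$ & Setting~\ref{mag}, $\Xi_1=\gg$, $\Xi_2=\gg^*$ & $\beta\ge\max(\alpha,\frac12)$ & $p,(0,0),(\alpha,0)$\\
$\cII$ & Setting~\ref{mag}, $\Xi_1=\gg^*$, $\Xi_2=\gg$ & $\alpha\ge\frac12$ & $p,(0,0),(\frac12,0),(0,\beta)$
\end{tabular}
\end{center}
For $p\in S_c$, let $K_c(p)$ be the convex hull of the listed vertices. For $p\notin S_c$, let $K_c(p)=\{p\}$. We also write \eqref{toft} in terms of reciprocals by setting
$$\Tc(r,s)=\{(q_1,q_2)\mid q_1,q_2\in[\sigma,\rho]^2,\ q_1+q_2=(w,w)\}.$$
This set is empty if $r>s$.
\end{definition}

\subsection*{The inclusions}

For a window $\phi$ put $\Ac_\phi^*b=\Op(\widehat b)\phi$. This defines a continuous map $\Sc(\Xi)\to\Hc_\infty$, and $\Ac_\phi^*\Ac_\phi\psi=\psi$ for $\psi\in\Hc_\infty$.

\begin{lemma}\label{repro}
In Setting~\ref{loc}, if $f\in M^p_\phi$ and $b\in\Sc(\Xi)$, then $(f\mid\Ac_\phi^*b)=\int\Ac_\phi f\cdot\bar b$. Consequently, if $\|\Ac_\phi\psi\|_{p'}\le C\|\psi\|$ on $\Hc_\infty$, then $M^p_\phi\hookrightarrow\Hc$ with norm at most $C$.
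\end{lemma}

\begin{proof}
For $b\in C_c^\infty(\Xi)$ the integral defining $\Ac_\phi^*b$ converges in $\Hc_\infty$, so the formula holds for every $f\in\Hc_{-\infty}$. If $f\in M^p_\phi$, both sides are continuous in $b\in\Sc(\Xi)$. For the second assertion, take $b=\Ac_\phi\psi$ to get $|(f\mid\psi)|\le C\|\Ac_\phi f\|_p\|\psi\|$.
\end{proof}

\begin{proposition}\label{restr}
In Setting~\ref{mag}, let $\Xi_0\subseteq\Xi$ be a linear subspace and $\phi\in\Sc(G)$. There is a constant $C$, independent of $A$, such that
$$\sup_{Z_0\in\Xi}\int_{\Xi_0}|\Ac_\phi f(Z_0+Z)|^2\de Z\le C\|f\|^2\qquad(f\in L^2(G)).$$
\end{proposition}

\begin{proof}
Choose a basis of $\gg$ with $[\gg,e_k]\subseteq{\rm span}(e_{k+1},\dots,e_n)$. Call a map $\Theta$ \emph{triangular} if each $\Theta(u)_k-u_k$ is a polynomial in $u_1,\dots,u_{k-1}$. Such a map preserves Lebesgue measure and has a polynomial inverse. Left translations and the maps $\Psi_X$ are triangular. Put $\omega(u)=\prod_k(1+u_k^2)^{-1}$. For subspaces $V\subseteq\gg$ and $W\subseteq\gg^*$ we claim that, uniformly in $X_0$ and in the triangular map $\Theta$,
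\begin{gather}
\int_{X_0+V}\omega(\Theta(X))\de X\le C_V,\label{tri1}\\
\int_W\Bigl|\int_\gg h(u)\ee^{-\ie\jb{\xi,\Theta(u)}}\de u\Bigr|^2\de\xi\le C_W\int_\gg|h|^2\omega^{-1}.\label{tri2}
\end{gather}

The space $V$ has a basis $v_j\in e_j+{\rm span}(e_k\mid k>j)$, $j\in J$. The map $t\mapsto(\Theta(X_0+\sum t_jv_j)_k)_{k\in J}$ is triangular on $\RR^J$. Dropping the factors of $\omega$ with $k\notin J$ gives \eqref{tri1}.

The space $W$ has a basis $\ell_j\in e_j^*+{\rm span}(e_k^*\mid k<j)$, indexed by another set $J$. The substitution $z_j=\ell_j(\Theta(u))$ for $j\in J$, $z_k=u_k$ for $k\notin J$, is triangular. It turns the inner integral in \eqref{tri2} into the Fourier transform in $z_J$ of $\int h\de z_{J^c}$. Since $\int\omega\de z_{J^c}$ is uniformly bounded, the Plancherel theorem and the Cauchy--Schwarz inequality give \eqref{tri2}.

Now let $W=\Xi_0\cap\gg^*$ and let $V$ be the projection of $\Xi_0$ to $\gg$. Then
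$$Z_0+\Xi_0=\{(X,\xi_X+\xi)\mid X\in X_0+V,\ \xi\in W\}$$
with $\xi_X$ affine in $X$. Apply \eqref{tri2} to \eqref{amb}, absorbing $\Gamma$ and $\xi_X$ into the phase of $h$. As $|\phi|\lesssim\omega$ and $\omega$ is even, the integral in the statement is at most a constant times
$$\int_{X_0+V}\int_\gg|f(X*u)|^2\omega(u)\de u\de X
=\int_\gg|f(y)|^2\int_{X_0+V}\omega((-y)*X)\de X\de y .$$
We conclude by \eqref{tri1}.
\end{proof}

\begin{lemma}\label{amalgam}
In Setting~\ref{mag}, let $f\in\Sc'(G)$ and $h_t(X)=\|\Ac_\phi f(X,\cdot)\|_{L^t(\gg^*)}$. If $t\le2$ and $1\le l\le\infty$, then
$$\|h_2+h_\infty\|_{L^l(\gg)}+\|h_2+h_\infty\|_{L^\infty(\gg)}\le C\|h_t\|_{L^l(\gg)},$$
with $C$ independent of $f$ and $A$.
\end{lemma}

\begin{proof}
Assume the right side is finite, and choose a ball $B$ on which $|\phi|$ is bounded below. Since $\Psi_X$ is triangular, \eqref{amb} and the Hausdorff--Young inequality give $\|f(X*\cdot)\bar\phi\|_{L^{t'}}\lesssim h_t(X)$. Hence $f$ is locally in $L^2$, and
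$$\nu(X):=\|f(X*\cdot)\|_{L^2(B)}\lesssim h_t(X).$$
The function $m(Z)=\sup_{v\in B}|\phi(Z*v)|$ decreases rapidly, and
$$|B|\,|\phi(u)|\le\int m(Z)\one_B((-Z)*u)\de Z .$$
By \eqref{amb} and Minkowski's inequality,
$$h_2(X)+h_\infty(X)\lesssim\|f(X*\cdot)\bar\phi\|_{L^2}+\|f(X*\cdot)\bar\phi\|_{L^1}\lesssim\int m(Z)\nu(X*Z)\de Z .$$
The assertion follows because $m\in L^1\cap L^{l'}$ and $G$ is unimodular.
\end{proof}

\begin{proposition}\label{incl}
For data of class $c$ and $q\in K_c(p)$ we have $M^p_\phi\hookrightarrow M^q_\phi$. The norm of this inclusion is at most $1$ if $c=\loc$, and is bounded independently of $A$ otherwise.
\end{proposition}

\begin{proof}
By convexity it suffices to treat $p\in S_c$ and the vertices $q\ne p$.

We always have $\|\Ac_\phi\psi\|_q\le\|\psi\|$ on the segment from $(0,0)$ to $(\frac12,\frac12)$. This segment contains $p'$ if $p\in S_\loc$, so Lemma~\ref{repro} gives $M^p_\phi\hookrightarrow\Hc\hookrightarrow M^{(0,0)}_\phi$. In the magnetic case, Proposition~\ref{restr} with $\Xi_0=\Xi_1$ extends the bound, up to a constant, to the triangle with the additional vertex $(\frac12,0)$. This triangle contains $p'$ if $p\in S_\magn$, and the same argument applies.

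For $c=\cII$, use Lemma~\ref{amalgam} with $t=1/\alpha$ and $l=1/\beta$. For $c=\cI$, use it with $t=1/\beta$ and $l=1/\alpha$. In that case $\|h_t\|_{L^l}\le\|\Ac_\phi f\|_p$ by Minkowski's inequality, and $\|\Ac_\phi f\|_{(\alpha,0)}\le\|h_\infty\|_{L^l}$.
\end{proof}

\section{Examples of ambiguity functions}

Fix an even smooth function $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. We say that $F_k\to F$ \emph{rapidly} if $\jb{\cdot}^m(F_k-F)\to0$ uniformly for every $m$. All the quantities $\|\cdot\|_p$ and $[\cdot,\cdot]_{r,s}$ are continuous under rapid convergence of rapidly decreasing functions. The decompositions of $\Xi$ in this section are orthogonal.

\begin{lemma}\label{elem}
The following assertions hold.
\begin{enumerate}
\item If $|F_j|\ge1$ on symmetric convex bodies $P_j$, then
$$[F_1,F_2]_{r,s}\gtrsim|P_1\cap P_2|^\rho\,|P_1+P_2|^\sigma .$$
\item Let $F$ be rapidly decreasing. If a linear map $L$ has $|\det L|=1$ and multiplies volumes in $\Xi_1$ by $J$, then $\|F\circ L\|_{(\alpha,\beta)}\le C_FJ^{\beta-\alpha}$.
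\item If $\psi$ is smooth and supported in $[-2,2]$, $\lambda\ge0$ and $m\ge1$, then
$$\Bigl|\int\psi(u)\ee^{-\ie\lambda u^2/2-\ie\xi u}\de u\Bigr|
\le C_m\|\psi\|_{W^{m,1}}(1+\lambda)^{-1/2}\jb{\xi/(1+\lambda)}^{-m}.$$
There is $\lambda_0\ge1$ such that for $\psi=\chi$, $\lambda\ge\lambda_0$ and $|\xi|\le\lambda$, the left side is at least $\lambda^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y=\frac12(Z_1-Z_2)$ with $Z_j\in P_j$. If $X\in\frac12Z_2+\frac12(P_1\cap P_2)$, then $X\in P_2$ and $X+Y\in P_1$.

(2) Replace $F$ by a radial majorant. After composing $L$ with an orthogonal map we may assume $L\Xi_1=\Xi_1$. Now change variables in the two integrals.

(3) Use van der Corput's lemma for $|\xi|\le4(1+\lambda)$, and integrate by parts $m$ times otherwise. The lower bound follows from the stationary phase formula; see \cite[Ch.~VIII]{St93}.
\end{proof}

\subsection*{Two examples without magnetic field}

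\begin{lemma}\label{heis}
Let $G$ be the three-dimensional Heisenberg group, $A=0$, and $\phi$ a window. There are $f_k\in\Sc(G)$, $k\ge0$, such that the functions $F_k=|\Ac_\phi f_k|$ have the following properties. The norms $\|F_k\|_p$ for the decompositions $\cI$ and $\cII$ are positive and independent of $k$, while $[F_k,F_0]_{r,s}$ tends to $0$ if $r<s$ and to $\infty$ if $r>s$.
\end{lemma}

\begin{proof}
Take a noncentral $Z$ and $f_k=\phi((-kZ)*\cdot)$. Since $\Psi_X(u)=\frac12X+u+\frac14[X,u]$, formula \eqref{amb} gives
$$F_k(X,\xi)=F_0\bigl((-kZ)*X,\ (1+\tfrac k4{\rm ad}\,Z)^{\top}\xi\bigr).$$
The maps acting on $X$ and on $\xi$ both preserve measure, which proves the first claim.

Thus $F_k=F_0\circ L_k$, where $L_k$ is affine, preserves volume, and has linear part of norm tending to infinity. For a ball $B$, the set $L_k^{-1}B$ lies in a slab whose width tends to zero, so $\sup_Y|L_k^{-1}B\cap(B+Y)|\to0$. Approximating $F_0^r$ in $L^2$ by bounded functions of compact support, we get $[F_k,F_0]_{r,\infty}\to0$ for $r<\infty$. Also $[F_k,F_0]_{t,t}=\|F_0\|_{L^t}^2$ for every $t$. Logarithmic convexity now settles the case $r<s$. The case $r>s$ follows from
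$$[F_k,F_0]_{r,s}[F_k,F_0]_{s,r}\ge[F_k,F_0]_{2/w,2/w}^2 .\qedhere$$
\end{proof}

The next example shows that Proposition~\ref{restr} can fail in Setting~\ref{loc}. It uses a well-known linear space of nilpotent matrices which cannot be triangularized (see \cite{MOR91} for such spaces).

\begin{proposition}\label{exotic}
There are data of class $\loc$, smooth vectors $f_k$ and positive numbers $J_k\to0$ such that, for all exponents and all large $k$,
$$\|\Ac_\phi f_k\|_{(\alpha,\beta)}\lesssim J_k^{\beta-\alpha},\qquad [\Ac_\phi f_k,\Ac_\phi f_k]_{r,s}\gtrsim1 .$$
\end{proposition}

\begin{proof}
Let $\Nc$ be the space of real matrices
$$N_{a,b}=\begin{pmatrix}0&a&0\\ b&0&a\\0&-b&0\end{pmatrix}.$$
They satisfy $N_{a,b}^3=0$ and $(1+N_{a,b})^{-1}e_1=(1+ab,-b,-b^2)$. Put $N_k=N_{-k,1/k}$ and $J_k=|(1+N_k)^{-1}e_1|$, so that $J_k\to0$.

We shall choose $0=R_0<R_1<\cdots$ with large gaps. Let $N\colon\RR\to\Nc$ equal $N_k$ on $[R_{k-1}+3,R_k+2]$ and $N_1$ on $(-\infty,3]$, and interpolate on the remaining unit intervals with a fixed smooth profile. All derivatives of $N$ of positive order are bounded. Use the representation $\pi$ of Setting~\ref{mag} for $G=\RR\times\RR^3$, but put
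$$Q(t,v)=(t,v+N(t)v),\qquad\theta(X,\xi)=(\xi\circ Q,X).$$
Then \eqref{amb} holds with $\Gamma=0$ and $\Psi_X(u)=\int_0^1Q(u+\tau X)\de\tau$.

For $X=(x_0,x)$ and $u=(t,v)$, the first component of $\Psi_X(u)$ is $t+x_0/2$. The second is affine in $v$, with linear part $1+\bar N$, where $\bar N=\int_0^1N(t+\tau x_0)\de\tau\in\Nc$. This matrix has determinant $1$ and inverse $1-\bar N+\bar N^2$. Hence $(X,u)\mapsto(X,\Psi_X(u))$ is a measure-preserving diffeomorphism, and all derivatives of it and of its inverse have polynomial growth. By \eqref{amb}, the map $f\otimes\bar\phi\mapsto\Ac_\phi f$ therefore extends to a unitary operator $L^2(G\times G)\to L^2(\Xi)$ which is an isomorphism of the Schwartz spaces. Its inverse sends $b$ to the integral kernel of $\Op(\widehat b)$. This verifies Setting~\ref{loc}.

Take a window $\phi$ supported in $|u|\le2$, and let $F$ be the modulus of its classical ambiguity function. Write $\xi=(\xi_0,\eta)$ and
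$$L_k(X,\xi_0,\eta)=(X,\xi_0,(1+N_k)^\top\eta).$$
Suppose $R_1,\dots,R_{k-1}$ have been chosen, and put $f_k=\phi(\cdot-(R_k,0))$. Only the values of $N$ on $[-2,R_k+2]$ enter $\Ac_\phi f_k$, and there $N=N_k$ outside a fixed interval. Thus, as $R_k\to\infty$,
$$\Psi_X(u)-\bigl(t+x_0/2,\ (1+N_k)(v+x/2)\bigr)=O(1/R_k)$$
on the support of the integrand, together with all derivatives in $u$. After the substitution $z=\Psi_X(u)$ in \eqref{amb}, we see that a translate of $|\Ac_\phi f_k|$ converges rapidly to $F\circ L_k$. Choose $R_k$ so that the error is at most $J_k\jb{\cdot}^{-9}$.

Finally let $\Xi_1$ be the hyperplane $\{\eta_1=0\}$. The map $L_k$ multiplies volumes in $\Xi_1$ by $|(1+N_k)^{-1}e_1|=J_k$, so Lemma~\ref{elem}(2) gives the upper bound. Lemma~\ref{elem}(1), applied to $L_k^{-1}B$ for a small ball $B$, gives the lower bound.
\end{proof}

\subsection*{A magnetic potential with many limits at infinity}

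Let $\Pc(\RR^d)$ be the Fr\'echet space of real smooth functions for which all the norms
$$\|g\|_{(k)}=\max_{|\gamma|\le k}\sup_z\ee^{-|z|/k}|\partial^\gamma g(z)|,\qquad k\ge1,$$
are finite. It is separable, and $C_c^\infty$ is dense in it. Polynomials are dense too, by the usual argument of weighted approximation. Indeed, a continuous functional is a finite sum of derivatives of exponentially decaying measures. Its Fourier transform is analytic near $\RR^d$, and so vanishes if all its moments do.

Let $\Gc$ be the closure in $\Pc(\RR^2\times\RR^2)$ of the space of functions
$$g_h(x,y)=\int_0^1h(\tau,y-\tau x)\de\tau,\qquad h\in C_c^\infty((0,1)\times\RR^2,\RR).$$

\begin{lemma}\label{phases}
If $H\in\Pc(\RR^2)$, then $\Gc$ contains $H(y-\tau x)$ for $0\le\tau\le1$, as well as $H(x_1,y_1)$, $H(x_2,y_2)$ and $y\cdot\nabla H(x)$.
\end{lemma}

\begin{proof}
For the first function, take $H\in C_c^\infty$, use an approximate identity in $\tau$, and pass to the limit in $H$. In particular $(\ell\cdot y-\tau\ell\cdot x)^m\in\Gc$ for $\ell\in\RR^2$. Taking coefficients in $\tau$ gives $(\ell\cdot x)^i(\ell\cdot y)^j\in\Gc$ for all $i,j\ge0$. Since powers of linear forms span the polynomials, the other assertions hold for polynomial $H$. They extend to every $H$ by density.
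\end{proof}

\begin{definition}\label{model}
Put $\varphi_1=1/\cosh$, $\varphi_2=\chi$ and $\varphi=\varphi_1\otimes\varphi_2$. A \emph{model function} on $\RR^2\times\RR^2$ is a function
\begin{equation}\label{modeleq}
F(x,\xi)=\Bigl|\int f(y)\varphi(y-x)\ee^{-\ie g(x,y)-\ie\xi\cdot y}\de y\Bigr|,
\qquad f\in C_c^\infty(\RR^2),\ g\in\Gc .
\end{equation}
A \emph{$\varphi_j$-model} is a function on $\RR\times\RR$ given by the same formula with window $\varphi_j$, with $f\in C_c^\infty(\RR)$, and with any $g\in\Pc(\RR^2)$.
\end{definition}

All these functions decrease rapidly. By Lemma~\ref{phases}, the tensor product of a $\varphi_1$-model and a $\varphi_2$-model is a model function. For $n\ge1$, let $B_n$ and $B^n$ be the $\varphi_2$-models with $g=0$ and with $f(y)=n\chi(ny)$ and $f(y)=\chi(y/3n)$, respectively. Taking real parts and integrating by parts gives
\begin{equation}\label{big}
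\begin{aligned}
\one_{\{|x|\le1,\ |\xi|\le n/2\}}&\lesssim B_n\lesssim\one_{\{|x|\le4\}}\jb{\xi/n}^{-m},\\
\one_{\{|x|\le n,\ |\xi|\le 1/2\}}&\lesssim B^n\lesssim\one_{\{|x|\le8n\}}\jb{\xi}^{-m}
\end{aligned}
\end{equation}
for every $m$.

\begin{proposition}\label{universal}
There is a smooth $1$-form $A$ on $\RR^3$, whose coefficients tend to zero at infinity with all their derivatives, with the following property. For the window $\phi=\chi\otimes\varphi$ and every model function $F$, the function $B_1(x_0,\xi_0)F(x,\xi)$ is a rapid limit of translates of functions $|\Ac_\phi f_k|$ with $f_k\in C_c^\infty(\RR^3)$.
\end{proposition}

\begin{proof}
Choose a dense sequence $(\gamma_k)$ in $\Gc$ in which every term occurs infinitely often. In the coordinates $(t,y)\in\RR\times\RR^2$ we construct $A=\sum_kv_k(t,y)\de t$, where $v_k\in C_c^\infty$ is supported in $R_{k-1}+2<t<R_k-2$ and $R_0=0$.

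Suppose $v=v_1+\dots+v_{k-1}$ has been defined. By Lemma~\ref{phases} we can choose $h$ such that
$$\tilde\gamma_k(x,y):=\int v(t,y-x)\de t+g_h(x,y)$$
satisfies $\|\tilde\gamma_k-\gamma_k\|_{(k)}<1/k$. For large $R$ put $v_k(t,y)=R^{-1}h(1-t/R,y)$ and $R_k=R$. If $|y_0|\le2$ and $|y_0-x_0|\le2$, the segment from $(y_0-x_0,y-x)$ to $(R+y_0,y)$ misses the supports of all later terms. The integral of $A$ along it is
$$\Gamma_k=\int v\Bigl(t,y-\frac{R+y_0-t}{R+x_0}x\Bigr)\de t
+\int_0^1h\Bigl(\tau,y-\frac{R\tau+y_0}{R+x_0}x\Bigr)\de\tau .$$
The derivatives of $\Gamma_k-\tilde\gamma_k$ in $(y_0,y)$ of order at most $k$ are $O(\jb{x}^{k+1}/R)$. Fix $R$ so large that they are bounded by $\ee^{|x|/k}/k$, and that $\|v_k\|_{C^k}\le1/k$. This completes the construction.

Given $f$ and $g$ as in \eqref{modeleq}, pass to a subsequence with $\gamma_k\to g$ and put $f_k(t,y)=\chi(t-R_k)f(y)$. By \eqref{amb}, the value of $|\Ac_\phi f_k|$ at $((R_k+x_0,x),(\xi_0,\xi))$ is the modulus of the Fourier transform in $(y_0,y)$ of
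$$\chi(y_0)\chi(y_0-x_0)f(y)\varphi(y-x)\ee^{-\ie\Gamma_k}.$$
These functions vanish unless $(x_0,y_0,y)$ lies in a fixed compact set. Since $\varphi$ and its derivatives decay exponentially, they converge to the same expression with $g$ in place of $\Gamma_k$, uniformly with all derivatives in $(y_0,y)$ and even after multiplication by $\ee^{|x|/2}$. Their Fourier transforms therefore converge rapidly.
\end{proof}

\subsection*{Model functions with small norms}

As in \cite{CTW13}, our test functions are dilations and chirps. The new freedom is that the rate of the chirp may depend on $x$. The decompositions $\cI$ and $\cII$ make sense for models: the inner variable is $x$ in the first and $\xi$ in the second.

For $D\ge1$ and a smooth $\lambda\ge0$ which is constant near infinity, the $\varphi_1$-model with $f(y)=D^{-1}\chi(y/D)\cosh y$ and $g=\lambda(x)y^2/2D^2$ is
$$E_{D,\lambda}(x,\xi)=\Bigl|\int\psi_x(u)\ee^{-\ie\lambda(x)u^2/2-\ie D\xi u}\de u\Bigr|,\qquad
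\psi_x(u)=\chi(u)\frac{\cosh Du}{\cosh(Du-x)} .$$
The quotient is monotone in $u$ and lies between $\ee^{-|x|}$ and $\ee^{|x|}$. Thus $\|\psi_x\|_{W^{1,1}}\lesssim1$ for $|x|\le2$, and $E_{D,\lambda}\gtrsim1$ where $|x|\le1$, $\lambda(x)=0$ and $|\xi|\le1/2D$. Both bounds are uniform in $D$. Also $\|\psi_x\|_{W^{m,1}}\le C_{D,m}\ee^{-|x|}$ for all $x$. We write $E=E_{1,0}$.

\begin{lemma}\label{thin}
Let $p=(\alpha,\beta)$, $0<\ep\le1\le D$ and $L\ge1/\ep$. The following assertions hold with constants independent of $\ep$, $D$ and $L$.
\begin{enumerate}
\item Let $c\in\{\cI,\cII\}$, $p\notin S_c$, and $P=\{|x|\le\ep,\ |\xi|\le1/2D\}$. There is a $\varphi_1$-model $F\gtrsim\one_P$ with $\|F\|_p\lesssim\|\one_P\|_p$ in the decomposition $c$.
\item Let $P=\{|x|\le\ep,\ |\xi+Lx|\le1/2\}$. There is a $\varphi_1$-model $F\gtrsim\one_P$ such that, in the decomposition $\cI$,
$$\|F\|_p\lesssim\ep^\beta L^{\beta-\alpha}\ \text{ if }\beta<\alpha,\qquad
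\|F\|_p\lesssim1+\ep^\beta L^{\beta-\alpha}\ \text{ if }\alpha\le\beta .$$
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an observation on the decomposition $\cI$ when $\beta<\alpha$:

\smallskip
$(\dagger)$ \emph{For every $\varphi_1$-model $F$ there are $\varphi_1$-models $F_\Lambda$, equal to $F$ for $|x|\le\ep$, such that $\|F_\Lambda\one_{\{|x|>\ep\}}\|_p\to0$ as $\Lambda\to\infty$.}
\smallskip

To see this, take $\eta\in\Pc(\RR)$ with $\eta=0$ on $[-\ep,\ep]$ and $\eta'>0$ elsewhere. Adding $\Lambda\eta(x)y$ to the phase gives $F_\Lambda(x,\xi)=F(x,\xi+\Lambda\eta(x))$. The norm of $F_\Lambda\one_{\{|x|>\ep\}}$ at $(\alpha,\alpha)$ is constant. Its norm at $(\alpha,0)$ tends to zero, because $F\le C_F\jb{x}^{-2}\jb{\xi}^{-2}$ and the image under $\eta$ of the finite measure $\one_{\{|x|>\ep\}}\jb{x}^{-2}\de x$ has no atoms. Logarithmic convexity proves $(\dagger)$.

(1) Suppose first that the Lebesgue exponent attached to $\xi$ exceeds $2$. Take $F=E_{D,\lambda}$ with $\lambda=\Lambda(1-\chi(x/\ep))$. By Lemma~\ref{elem}(3),
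$$F\lesssim\jb{D\xi}^{-1/2}\quad(|x|\le2\ep),\qquad
F\le C_D\,\ee^{-|x|}\Lambda^{-1/2}\jb{\xi/\Lambda}^{-2}\quad(|x|\ge2\ep).$$
The first part has norm $\lesssim\|\one_P\|_p$, and the norm of the second tends to zero as $\Lambda\to\infty$. In the remaining case $c=\cI$ and $\beta<\alpha$, so $\beta<1$. Apply $(\dagger)$ to $E_{D,0}$, which is $\lesssim\jb{D\xi}^{-1}$ for $|x|\le\ep$.

(2) Put $F(x,\xi)=E(x,\xi+Lx\chi(x/\ep))$. Considering $|\xi|\le2L\ep$ and $|\xi|>2L\ep$ separately, we find that the $L^{1/\alpha}$ norm of $F(\cdot,\xi)$ over $|x|\le\ep$ is $\lesssim L^{-\alpha}\jb{\xi/L\ep}^{-2}$. Together with $(\dagger)$ this settles the case $\beta<\alpha$. If $\alpha\le\beta$, H\"older's inequality in $\xi$ gives
$$\|F\one_{\{|x|\le2\ep\}}\|_p\lesssim(L\ep)^{\beta-\alpha}
\|\jb{\xi/L\ep}^2F\one_{\{|x|\le2\ep\}}\|_{(\alpha,\alpha)}\lesssim(L\ep)^{\beta-\alpha}\ep^\alpha,$$
since the shift in $\xi$ is at most $2L\ep$. For $|x|\ge2\ep$ we have $F=E$.
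\end{proof}

For the class $\magn$ we also need the \emph{twisted decomposition}, whose inner variables are $(x_0,x_1,\xi_2)$ and whose outer variables are $(\xi_0,\xi_1,x_2)$. For model functions the variables $x_0,\xi_0$ are omitted.

\begin{lemma}\label{long}
Use the twisted decomposition if $c=\magn$, and the decomposition $\cII$ if $c=\cII$. For $p\in[0,1]^2$, $n\ge1$ and $d>0$ there is a model function $F$ such that, uniformly in $n$ and $d$,
$$F\gtrsim\one_{\{|x_1|\le1,\ |\xi_1|\le1/2,\ |x_2|\le d,\ |\xi_2|\le n\}},\qquad
\|F\|_p\lesssim\max_{(\tilde\alpha,\tilde\beta)\in K_c(p)}n^{\tilde\alpha}d^{\tilde\beta}.$$
\end{lemma}

\begin{proof}
Let $\lambda,\mu\ge0$ be smooth and constant near infinity, with $\lambda=\lambda_0n$ and $\mu=0$ on $[-d,d]$. If $c=\cII$ we require $\mu\equiv0$. Take
\begin{align*}
f(y)&=n^{1/2}\chi(y_1)\cosh(y_1)\,\chi(y_2/(d+2)),\\
g(x,y)&=\tfrac12\lambda(x_2)(y_2-x_2)^2+y\cdot\nabla\bigl(\tfrac12\mu(x_2)x_1^2\bigr).
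\end{align*}
Then $g\in\Gc$ by Lemma~\ref{phases}, and
\begin{gather*}
F(x,\xi)=n^{1/2}E(x_1,\xi_1+\mu(x_2)x_1)\,H(x_2,\xi_2+\tfrac12\mu'(x_2)x_1^2),\\
H(x_2,\xi_2)=\Bigl|\int\chi\Bigl(\frac{x_2+u}{d+2}\Bigr)\chi(u)\ee^{-\ie\lambda(x_2)u^2/2-\ie\xi_2u}\de u\Bigr| .
\end{gather*}
The lower bound follows from Lemma~\ref{elem}(3). For the upper bound, write $p=(\alpha,\beta)$ and integrate first in $\xi_2$ and last in $x_2$. Parts (2) and (3) of Lemma~\ref{elem} give
$$\|F\|_p\lesssim n^{1/2}\bigl\|(1+\lambda)^{\alpha-1/2}(1+\mu)^{\beta-\alpha}\bigr\|_{L^{1/\beta}(|x_2|\le2d+6)} .$$

Put $\kappa=\chi(\cdot/d)$. If $p\in S_c$, take $\lambda=\lambda_0n\kappa$ and $\mu=0$. Since $\alpha\ge\frac12$, we get $\|F\|_p\lesssim n^\alpha d^\beta+n^{1/2}$, which suffices because $(\frac12,0)\in K_c(p)$. If $\alpha<\frac12$, take $\lambda=\lambda_0n+\Lambda(1-\kappa)$ and $\mu=0$. In the remaining case $c=\magn$ and $\beta<\alpha$, and we take $\lambda=\lambda_0n$ and $\mu=\Lambda(1-\kappa)$. In the last two cases the region $|x_2|\le2d$ contributes $O(n^\alpha d^\beta)$, and the contribution of its complement tends to zero as $\Lambda\to\infty$.
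\end{proof}

\section{Continuity of the localized and magnetic Weyl calculi}

\subsection*{The cross-Wigner distribution}

\begin{theorem}\label{main}
Let $c\in\{\loc,\magn,\cI,\cII\}$, let $r,s,r_1,s_1,r_2,s_2\in[1,\infty]$, and put $p_j=(1/r_j,1/s_j)$. The following assertions are equivalent:
\begin{enumerate}
\item For all data of class $c$, the cross-Wigner distribution is a continuous sesquilinear map
$$\Wig\colon M^{r_1,s_1}_{\phi_1}\times M^{r_2,s_2}_{\phi_2}\to M^{r,s}_{\Wig(\phi_1,\phi_2)} .$$
\item The set $K_c(p_1)\times K_c(p_2)$ meets $\Tc(r,s)$.
\end{enumerate}
If they hold, the norm of $\Wig$ for normalized windows is at most $1$ when $c=\loc$, and is bounded independently of $A$ in the other three cases.
\end{theorem}

\begin{proof}
``(2)$\Rightarrow$(1)'' For $r<\infty$, the number $[F_1,F_2]_{r,s}^r$ is the $L^{s/r}$ norm of the convolution of $|F_1|^r$ and $|F_2(-\cdot)|^r$. As in \cite{To04} and \cite{BB11}, Young's inequality for mixed norms gives
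\begin{equation}\label{young}
[F_1,F_2]_{r,s}\le\|F_1\|_{q_1}\|F_2\|_{q_2}\qquad\text{for }(q_1,q_2)\in\Tc(r,s),
\end{equation}
and this is obvious for $r=\infty$. Now use \eqref{wignorm} and Proposition~\ref{incl}.

``(1)$\Rightarrow$(2)'' Write $p_j=(\alpha_j,\beta_j)$. The inequality
\begin{equation}\label{test}
[F_1,F_2]_{r,s}\le C\|F_1\|_{p_1}\|F_2\|_{p_2}
\end{equation}
holds for the ambiguity functions of each example of class $c$. Lemma~\ref{heis} therefore gives $\sigma\le\rho$.

The expressions in \eqref{test} are unchanged by separate translations of $F_1$ and $F_2$, and are multiplicative under tensor products. By Proposition~\ref{universal}, \eqref{test} holds with one constant for all model functions, in each of our three decompositions that the class $c$ allows. It then also holds for pairs of $\varphi_1$-models and for pairs of $\varphi_2$-models. We always bound its left side from below by Lemma~\ref{elem}(1).

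We shall use the following fact. Two intervals $[m_j^-,m_j^+]$ contain points $z_j\in[\sigma,\rho]$ with $z_1+z_2=w$, provided that
\begin{equation}\label{int}
m_j^-\le\rho,\qquad m_j^+\ge\sigma,\qquad m_1^-+m_2^-\le w\le m_1^++m_2^+ .
\end{equation}
Indeed, the intervals $[m_1^-,m_1^+]$, $[\sigma,\rho]$ and $[w-m_2^+,w-m_2^-]$ then meet pairwise, and so have a common point.

$1^\circ$ \emph{Tests in one variable.} Let $c=\cI$. Testing each of $B^n$ and $B_n$ against itself and against $B_1$, and letting $n\to\infty$ in \eqref{big}, gives the classical conditions
\begin{equation}\label{n1}
\alpha_j,\beta_j\ge\sigma,\qquad\alpha_1+\alpha_2\ge w,\qquad\beta_1+\beta_2\ge w .
\end{equation}

Let $c\in\{\cI,\cII\}$. Test the functions of Lemma~\ref{thin}(1) against $E$ and against each other. This gives $|P|^\rho\lesssim\|\one_P\|_{p_j}$ and $|P|^w\lesssim\|\one_P\|_{p_1}\|\one_P\|_{p_2}$, respectively. Either side of the rectangle $P$ may shrink to zero, so
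\begin{equation}\label{n2}
\begin{aligned}
p_j\notin S_c\ &\Longrightarrow\ \alpha_j,\beta_j\le\rho,\\
p_1,p_2\notin S_c\ &\Longrightarrow\ \alpha_1+\alpha_2\le w,\quad\beta_1+\beta_2\le w .
\end{aligned}
\end{equation}

Let $c=\cI$, $\alpha_1\le\beta_1$ and $\beta_2<\alpha_2$. Use Lemma~\ref{thin}(2) for both $p_1$ and $p_2$, with $\ep=n^{\alpha_1-\beta_1}$ and $L=n^{\beta_1}$. The first function has bounded norm, and we get $n^{(\alpha_1-\beta_1)w}\lesssim n^{\alpha_1\beta_2-\beta_1\alpha_2}$. Thus
\begin{equation}\label{n3}
\alpha_1(w-\beta_2)\le\beta_1(w-\alpha_2).
\end{equation}
The same holds with the indices exchanged. Every conclusion obtained for the class $\cI$ is also available when $c=\magn$, since that class contains $\cI$.

$2^\circ$ \emph{For $c\ne\loc$, the set $\Tc(r,s)$ meets $K^-(p_1)\times K^-(p_2)$, where}
$$K^-(p)=K_c(p)+\bigl((-\infty,0]\times\{0\}\bigr).$$
Let $c=\cI$. Apply \eqref{int} to the intervals $[0,\alpha_j]$ to obtain points $\tilde\alpha_j$. Apply it again to obtain points $\tilde\beta_j$, using $[0,\beta_j]$ if $p_j\in S_\cI$ and $\{\beta_j\}$ otherwise. Both applications are justified by \eqref{n1} and \eqref{n2}. Since $(\alpha_j,\tilde\beta_j)\in K_\cI(p_j)$, the points $(\tilde\alpha_j,\tilde\beta_j)$ prove the claim.

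Let $c\in\{\magn,\cII\}$ and suppose the claim fails. The nonempty compact convex set $\Tc(r,s)$ can then be strictly separated from the closed convex set $K^-(p_1)\times K^-(p_2)$. So there are $\ell_j=(k_j,l_j)\in\RR^2$ with
$$\min_{\Tc(r,s)}(\ell_1\cdot q_1+\ell_2\cdot q_2)>\sum_j\sup_{q\in K^-(p_j)}\ell_j\cdot q ,$$
and necessarily $k_j\ge0$. Take $F_j$ from Lemma~\ref{long} with $p=p_j$, $n=R^{k_j}$ and $d=R^{l_j}$. The left side of \eqref{test} is $\gtrsim R^\delta$, where
$$\delta=\rho\min_jk_j+\sigma\max_jk_j+\rho\min_jl_j+\sigma\max_jl_j .$$
This is the value of $\ell_1\cdot q_1+\ell_2\cdot q_2$ at a vertex of $\Tc(r,s)$. The right side of \eqref{test} is therefore $O(R^{\delta_0})$ for some $\delta_0<\delta$, which is impossible as $R\to\infty$.

$3^\circ$ \emph{Conclusion for $c\ne\loc$.} Let $(\tilde\alpha_j,\tilde\beta_j)$ be the points found in $2^\circ$, and let $[m_j^-,m_j^+]$ be the horizontal section of $K_c(p_j)$ at height $\tilde\beta_j$. It suffices to check \eqref{int} for these intervals. The conditions on $m_j^+$ hold because $m_j^+\ge\tilde\alpha_j$.

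If $c=\cII$, then $m_j^-=0$ for $p_j\in S_\cII$ and $m_j^-=\alpha_j$ otherwise. The conditions on $m_j^-$ follow from \eqref{n2}.

Let $c\in\{\cI,\magn\}$. If $\alpha_j\le\beta_j$, then $m_j^-=\alpha_j\tilde\beta_j/\beta_j\le\tilde\beta_j\le\rho$, where $m_j^-=0$ if $\beta_j=0$. If $\beta_j<\alpha_j$, then $p_j\notin S_\cI$, $\tilde\beta_j=\beta_j$, and $m_j^-=\alpha_j\le\rho$ by \eqref{n2}. It remains to see that $m_1^-+m_2^-\le w$. If both indices are of the first kind, this follows from $\tilde\beta_1+\tilde\beta_2=w$. If both are of the second kind, it follows from \eqref{n2}. If, say, only the index $1$ is of the first kind, then $\tilde\beta_1=w-\beta_2$, and the inequality is \eqref{n3} when $\beta_1>0$ and is trivial when $\beta_1=0$.

$4^\circ$ \emph{Conclusion for $c=\loc$.} This class contains $\magn$, so there is $(q_1,q_2)\in\Tc(r,s)$ with $q_j\in K_\magn(p_j)$. Put $\Delta(\alpha,\beta)=\beta-\alpha$. Inspection of the vertices shows that the maximum of $\Delta$ on $K_\magn(p)$ is $\Delta(p)$, and that it is attained exactly on $K_\loc(p)$. Proposition~\ref{exotic} and \eqref{test} give $\Delta(p_1)+\Delta(p_2)\le0$. Hence
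$$0=\Delta(q_1)+\Delta(q_2)\le\Delta(p_1)+\Delta(p_2)\le0,$$
and so $q_j\in K_\loc(p_j)$ for $j=1,2$.
\end{proof}

\subsection*{Bounded operators and Schatten classes}

We do not assume any duality between modulation spaces. Instead we work with the kernel $k_a$, as in \cite{BB12}.

\begin{proposition}\label{op}
Let $s\le r$. Let $\mathcal R_c$ be the smallest convex set which contains $\Tc(s,r)$ and, together with each $(q_1,q_2)$, contains $K_c(q_1)\times K_c(q_2)$. If $(q_1,q_2)\in\mathcal R_c$ and $q_2'\in K_c(p)$, then for all data of class $c$ the calculus gives a continuous map
$$\Op\colon M^{r,s}_\Phi\to\Bc(M^p_{\phi_2},M^{q_1}_{\phi_1}).$$
\end{proposition}

\begin{proof}
Write $T=\Op(a)$ and $\Ac_j=\Ac_{\phi_j}$. As in Lemma~\ref{repro}, for $b_1,b_2\in\Sc(\Xi)$ we have
\begin{equation}\label{form}
(T\Ac_2^*b_2\mid\Ac_1^*b_1)=\iint k_a(X,Y)b_2(X)\overline{b_1(X+Y)}\de X\de Y .
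\end{equation}
Consider the set of pairs $(q_1,q_2)$ for which this form is bounded by a constant times $\|a\|\,\|b_1\|_{q_1'}\|b_2\|_{q_2'}$. It contains $\Tc(s,r)$ by H\"older's inequality and \eqref{young} for $(r',s')$. It is convex by the Riesz--Thorin theorem. By Lemma~\ref{repro} and the duality of mixed norms, the bound is equivalent to each of
$$\|T\Ac_2^*b_2\|_{M^{q_1}_{\phi_1}}\lesssim\|a\|\,\|b_2\|_{q_2'},\qquad
\|T^*\Ac_1^*b_1\|_{M^{q_2}_{\phi_2}}\lesssim\|a\|\,\|b_1\|_{q_1'} .$$
Proposition~\ref{incl} thus allows us to replace either $q_j$ by any point of $K_c(q_j)$. So the set contains $\mathcal R_c$.

For $f\in M^p_{\phi_2}\hookrightarrow M^{q_2'}_{\phi_2}$ and $\psi\in\Hc_\infty$, put $(Tf\mid\psi)=\int\Ac_2f\cdot\overline{\Ac_2T^*\psi}$. The second estimate above, with $b_1=\Ac_1\psi$, shows that $Tf\in\Hc_{-\infty}$. By Lemma~\ref{repro} this extends the original operator. Taking $\psi=\Ac_1^*b_1$ with $b_1\in C_c^\infty(\Xi)$ gives $\|\Ac_1Tf\|_{q_1}\lesssim\|a\|\,\|\Ac_2f\|_{q_2'}$.
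\end{proof}

For unmixed spaces, where the decomposition plays no role, this result is optimal.

\begin{corollary}\label{unmixed}
Let $c$ be any of the four classes, and put $\nu_1=1/t_1$ and $\nu_2=1-1/t_2$. The map $\Op\colon M^{r,s}_\Phi\to\Bc(M^{t_2,t_2}_{\phi_2},M^{t_1,t_1}_{\phi_1})$ is continuous for all data of class $c$ if and only if both of the following hold:
\begin{enumerate}
\item $\max(\rho,\nu_1,\nu_2)\le\sigma$ and $\nu_1+\nu_2\le w$.
\item If $\nu_1<\rho$, then $\sigma\ge\frac12$ and $\nu_2\le\sigma-(1-\nu_1/\rho)(\frac12-\rho)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For sufficiency, consider the set of $(z_1,z_2)$ with $((z_1,z_1),(z_2,z_2))\in\mathcal R_\loc$. It is convex and contains the segment from $(\rho,\sigma)$ to $(\sigma,\rho)$, and any coordinate $\ge\frac12$ may be decreased. It suffices to find in it a point $(\nu_1,z)$ with $z\ge\nu_2$. Indeed, if $z\ge\frac12$ we decrease $z$ to $\nu_2$, while if $z<\frac12$ we have $(1-z,1-z)\in K_\loc((1/t_2,1/t_2))$. In both cases Proposition~\ref{op} applies.

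If $\nu_1\ge\rho$, take $z=w-\nu_1$. If $\nu_1<\rho$ and $\rho\ge\frac12$, take $z=\sigma$. If $\nu_1<\rho<\frac12\le\sigma$, the set contains $(\frac12,w-\frac12)$ and hence $(0,w-\frac12)$. The segment from this point to $(\rho,\sigma)$ supplies $z=\sigma-(1-\nu_1/\rho)(\frac12-\rho)$.

For necessity, apply the operator $(\cdot\mid f_2)f_1$ to $f_2$. This gives
\begin{equation}\label{optest}
\|F_1\|_{L^{t_1}}\|F_2\|_{L^2}^2\le C[F_1,F_2]_{r,s}\|F_2\|_{L^{t_2}}
\end{equation}
for ambiguity functions and, as before, for $\varphi_2$-models. Lemma~\ref{heis} forces $\rho\le\sigma$. If $F$ is supported in $|x|\le8$, then \eqref{big} and Peetre's inequality give
\begin{equation}\label{peetre}
[F,B_n]_{r,s}=[B_n,F]_{r,s}\lesssim n^\sigma\|\jb{\xi/n}^2F\|_{L^r}.
\end{equation}
The pairs $(B_n,B_1)$, $(B_1,B_n)$ and $(B_n,B_n)$ in \eqref{optest} now yield the rest of (1).

If $\rho\ge\frac12$, then (2) follows from (1). So let $\nu_1<\rho<\frac12$ and $0<\ep\le1$. Let $F$ be the $\varphi_2$-model with $f(y)=\chi(y/3)$ and $g=\frac n2(1-\chi(x/\ep))(y-x)^2$. By Lemma~\ref{elem}(3),
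$$\one_{\{|x|\le\ep,\ |\xi|\le1/2\}}\lesssim F\lesssim
\bigl(\one_{\{|x|\le2\ep\}}\jb{\xi}^{-1/2}+\one_{\{|x|\le8\}}n^{-1/2}\bigr)\jb{\xi/n}^{-4}.$$
If $\sigma<\frac12$, the pair $(F,B_1)$ gives $\ep^{\nu_1}\lesssim\ep^\rho+n^{\sigma-1/2}$, which is false as $n\to\infty$ and then $\ep\to0$. Thus $\sigma\ge\frac12$. By \eqref{peetre}, the pair $(F,B_n)$ gives
$$\ep^{\nu_1}n^{\nu_2}\lesssim n^\sigma(\ep^\rho+n^{\rho-1/2}).$$
The choice $\ep^\rho=n^{\rho-1/2}$ completes the proof of (2).
\end{proof}

The next statement contains the boundedness and trace class results \cite[Cor.~3.18, Prop.~3.21]{BB11}, without the growth hypothesis on the windows made in the latter. The sufficiency is proved by interpolation, as in the classical case \cite{GH99}, \cite{To04}. We write $\Sg_t$ for the Schatten classes and put $\Sg_\infty=\Bc(\Hc)$.

\begin{corollary}\label{schatten}
Let $c$ be any of the four classes. The map $\Op\colon M^{r,s}_\Phi\to\Sg_t$ is continuous for all data of class $c$ if and only if $s\le\min(r,r')$ and $r\le t$.
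\end{corollary}

\begin{proof}
For a function $k$ on $\Xi\times\Xi$, let $I_k$ be the operator defined by the form on the right side of \eqref{form}, with $k$ in place of $k_a$. Then $\Op(a)=\Ac_1^*I_{k_a}\Ac_2$. The map $k\mapsto\Ac_1^*I_k\Ac_2$ is contractive from $L^{\infty,1}$ to $\Sg_\infty$ by Young's inequality. It is contractive from $L^2$ to $\Sg_2$, since then $I_k$ is a Hilbert--Schmidt operator. It is contractive from $L^1$ to $\Sg_1$, since its value is an integral of rank-one operators of norm one. By complex interpolation it maps $L^{r,s}$ to $\Sg_r$ whenever $(\rho,\sigma)$ lies in the triangle with vertices $(0,1)$, $(\frac12,\frac12)$, $(1,1)$, that is, whenever $s\le\min(r,r')$.

Conversely, Corollary~\ref{unmixed} with $t_1=t_2=2$ gives $s\le\min(r,r')$. Now take $G=\RR$, $A=0$ and both windows equal to $\chi$. With $\chi_j=\chi(\cdot-4j)$, the operator $\sum_{j=1}^n(\cdot\mid\chi_j)\chi_j$ has norm $\|\chi\|^2n^{1/t}$ in $\Sg_t$. Its symbol satisfies
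$$|k_a(X,Y)|\le\sum_{j=1}^nB_1(X+Y-(4j,0))\,B_1(X-(4j,0)),$$
and therefore has norm $O(n^{1/r})$. Hence $r\le t$.
\end{proof}

\begin{remark}
We end by comparing these results with the earlier ones.
\begin{enumerate}
\item By \eqref{int}, the range for $c=\loc$ consists of \eqref{toft} and of the tuples with
$$r\le s,\quad r_j=s_j\le s,\quad \frac1{r_1}+\frac1{r_2}\ge\frac1r+\frac1s,\quad\min(r_1,r_2)\le2,$$
for which $\max(r_1,r_2)$ is either $\le2$ or $\ge r$.
\item The range for $c=\magn$ contains the open set $s_j<r_j<2$, $r<s$, $\frac1r+\frac1s<1$. For $c=\cI$ and $s_j\le\min(r_j,2)$, the range is exactly \eqref{CN} together with $r\le s$.
\item All four ranges are strictly smaller than \eqref{CN}, even when $r\le s$. For instance, Lemma~\ref{thin}(1) shows that there is no continuous inclusion of $M^{4,4}_\phi$ in $M^{\infty,\infty}_\phi$ for the potential of Proposition~\ref{universal}. The ranges describe what holds throughout a class; an individual calculus, such as the classical one, may satisfy more.
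\item In the arXiv version of \cite[Cor.~3.17 and 4.8]{BB11}, the conditions $r\le s$ and $r_2,s_2\in[r,s]$ have to be read with $r$ and $s$ interchanged, and \cite[Cor.~4.9]{BB11} needs $s\le r$, as Corollary~\ref{unmixed} shows. The range so obtained is the case $(q_1,q_2)\in\Tc(s,r)$, $p=q_2'$ of Proposition~\ref{op}. We have proved that proposition to be optimal only for unmixed spaces. The exact range for operators between mixed spaces is not determined here.
\end{enumerate}
\end{remark}

\end{document}
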